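\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\K{\mathbb{K}}
\def\Sol{{\rm Sol}}
\def\ord{{\rm ord}}
\def\PP{{\rm P}^{\rm PosSLP}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{notation}[definition]{Notation}

\title{Sign determination for values of Siegel $E$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a singly exponential number of digits is enough to tell the value of an $E$-function with rational coefficients at a rational point from zero. No independence hypothesis is made, and the point may be a singularity of the given differential equation. It follows that the sign of such a value, and the equality of values at algebraic points, can be decided in polynomial space. For entries of matrix exponentials the problem reduces to PosSLP, which places exact model checking of continuous-time Markov chains in the counting hierarchy.
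\end{abstract}

Keywords: $E$-functions; zero testing; separation bounds; Markov chains; complexity.

\section{Introduction}

$E$-functions were defined by Siegel (\cite{Sie29}) as a generalization of the exponential. They are the series $\sum a_kz^k/k!$ that satisfy a linear differential equation with polynomial coefficients and whose algebraic coefficients $a_k$, together with their conjugates and common denominators, grow at most geometrically. They form a ring that contains $e^z$, the Bessel function $J_0$ and $\int_0^ze^{-x^2}dx$. By the work of Siegel, Shidlovskii (\cite{Shi89}), Andr\'e (\cite{And00}) and Beukers (\cite{Beu06}), the algebraic relations among their values at algebraic points are well understood.

This theory has algorithmic consequences. Adamczewski and Rivoal (\cite{AR18}) showed that one can decide whether such a value is algebraic and, if so, compute it; a practical version is developed in \cite{BRS24}. In particular, one can decide whether the value is zero. To our knowledge, no singly exponential bound was known for the cost of this decision, or for the number of digits that determine the sign of a nonzero value. The algorithms compute a minimal differential equation, and the general a priori bounds for this step (\cite{BCY04}, \cite{BRS21}) are iterated exponentials. The classical effective lower bounds (\cite{Shi89}, \cite{BB85}, \cite{Bro85}) concern independent functions at a nonsingular point of a fixed system. Fischler and Rivoal (\cite{FR24}) removed these two hypotheses and proved that no value of an $E$-function is a Liouville number, but the dependence of their constant on the function and the point is not estimated.

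We establish singly exponential bounds for both questions. For integers $d,H\ge2$, we say that $f=\sum_{k\ge0}a_kz^k/k!\in\Q[[z]]$ is an \emph{$E$-function of type $(d,H)$} if:
\begin{itemize}
\item[(a)] $Lf=0$ for a nonzero operator $L=\sum_{0\le i,j\le d}p_{ij}z^i\partial^j$ with $p_{ij}\in\Z$ and $|p_{ij}|\le H$, where $\partial=d/dz$;
\item[(b)] for every $k$, $|a_k|\le H^{k+1}$, and $a_0,\dots,a_k$ have a common denominator $D_k\le H^{k+1}$.
\end{itemize}
An algorithm receives $f$ through $L$, the bound $H$ and finitely many initial conditions, all written in binary (see Section \ref{sec:model}). Our main algorithmic result is:

\begin{theorem}\label{thm:main}
Let the input consist of $E$-functions $f,f_1,\dots,f_s\in\Q[[z]]$ and of the numbers below, and let $\sigma$ be its size.
\begin{enumerate}
\item[i)] For $\xi,r\in\Q$, the sign of $f(\xi)-r$ can be computed in space $\sigma^{O(1)}$.
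\item[ii)] For $\xi\in\Q$, whether $f(\xi)$ is transcendental can be decided in time $2^{\sigma^{O(1)}}$.
\item[iii)] For $\beta_i,\xi_i$ in a number field which is part of the input, whether $\sum_i\beta_if_i(\xi_i)=0$ can be decided in space $\sigma^{O(1)}$.
\end{enumerate}
\end{theorem}

It rests on a gap theorem which is uniform in the function and in the point.

\begin{theorem}\label{thm:gap}
There is an effective absolute constant $c\in\Z_{>0}$ with the following property. Let $f$ be an $E$-function of type $(d,H)$, let $\xi\in\Q$ have numerator and denominator at most $H$ in absolute value, and let $B=(dH)^{cd^6}$. For all integers $p$ and $q\ge1$,
\[
f(\xi)=\frac pq\qquad\hbox{or}\qquad\Big|f(\xi)-\frac pq\Big|\ge2^{-B}q^{-4d-5}.
\]
Moreover, if $f(\xi)$ is rational, its denominator is at most $2^B$.
\end{theorem}

The example $f=e^{-z}$, $\xi=H$ shows that $B$ must be exponential in $\log H$. We have not tried to optimize the exponent of $q$, for which better values are known (\cite{FR24}); the point of the theorem is the size of $B$.

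The proof follows the Siegel--Shidlovskii method. The multiplicity estimate comes from a Fuchs relation, as in \cite{BB85}, and singular points are handled by Andr\'e's theorem, as in \cite{Beu06}. The difficulty is that the differential system satisfied by a set of independent functions is unknown, and the bound we have for the bit size of its coefficients is exponential. Differentiating the auxiliary function by means of this system would give a doubly exponential $B$. Instead, we take as a basis certain derivatives of $f$, possibly of very high order, which are adapted to the point. We use the unknown relations only once, for the initial data, and control all further derivatives by the recurrence of the \emph{given} operator $L$.

Our last result concerns continuous-time Markov chains. Exact model checking for continuous stochastic logic (CSL) was proved decidable in \cite{ASSB00} through the Lindemann--Weierstrass theorem, with no complexity bound. The explicit form of that theorem in \cite{Ser99} involves the degree of the field generated by the eigenvalues, which can be factorial in the number of states. We show that model checking for CSL, as defined in \cite{BHHK03}, is in $\PP$, and hence in the counting hierarchy.

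Two limitations should be stated. The constant $H$ in (b) is part of the input; for matrix exponentials it is read off the matrix, but in general we do not know how to bound it in terms of $L$. Also, at algebraic points of unbounded degree we decide equality, but we do not obtain the sign in polynomial space.

Section \ref{sec:prelim} collects the results we quote and describes the computational model. Theorem \ref{thm:gap} is proved in Section \ref{sec:gap} and Theorem \ref{thm:main} in Section \ref{sec:alg}. Matrix exponentials and Markov chains are the subject of Section \ref{sec:exp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation and results}

All implied constants are absolute and effective. For a vector $v$, $|v|$ is the maximum norm. The \emph{length} of a polynomial is the sum of the absolute values of its coefficients.

Let $L$ be as in (a) and $\zeta\in\{0,1\}$. Write
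\[
L(z-\zeta)^a=\sum_{s}I_{\zeta,s}(a)(z-\zeta)^{a+s},
\]
where $I_{\zeta,s}=0$ for $|s|>d$. Each $I_{\zeta,s}$ is an integer polynomial of degree at most $d$ and length at most
\[
H_1:=(d+1)!\,2^{d+1}H.
\]
Let $s_0$ be the least $s$ with $I_{\zeta,s}\ne0$, and let $I_\zeta=I_{\zeta,s_0}$ be the indicial polynomial. The coefficients of a solution $\sum_{j\ge0}t_j(z-\zeta)^j$ of $L$ satisfy
\begin{equation}\label{rec}
I_\zeta(j)\,t_j=-\sum_{l=1}^{2d}I_{\zeta,s_0+l}(j-l)\,t_{j-l},
\end{equation}
with $t_j=0$ for $j<0$.

By a \emph{term at $\zeta$} we mean an expression $(z-\zeta)^aU(z-\zeta,\log(z-\zeta))$, and by a \emph{term at $\infty$} an expression $e^{\lambda z}z^aU(1/z,\log z)$, where $a,\lambda\in\C$, $U\in\C[[x]][y]$ and $U(0,y)\ne0$. We call $a$ the \emph{exponent} of the term.

\begin{lemma}\label{lem:exp}
There is an integer $\kappa=(dH)^{O(d^2)}$, $\kappa\ge H_1$, such that every term at $0$, $1$ or $\infty$ which is a solution of $L$ has an exponent of modulus at most $\kappa$. The roots of $I_0$ and $I_1$ have modulus at most $\kappa$.
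\end{lemma}

\begin{proof}
At $\zeta\in\{0,1\}$, the coefficient of the highest power of the logarithm in the leading part of the equation gives $I_\zeta(a)=0$. The roots of a nonzero integer polynomial are bounded by its length.

Consider a term at $\infty$, and let $\delta$ be the degree of $L$ in $z$. The coefficient of $e^{\lambda z}z^{a+\delta}$ shows that $\lambda$ is a root of the nonzero polynomial $\sum_jp_{\delta j}x^j$. So $\lambda$ has degree at most $d$, its conjugates have modulus at most $H+1$, and $\chi\lambda$ is an algebraic integer for some integer $1\le\chi\le H$. Write
\[
\chi^d\sum_{i,j}p_{ij}z^i(\partial+\lambda)^jz^a=\sum_sJ_s(a)z^{a+s}.
\]
The coefficients of the polynomials $J_s$ are integers of $\Q(\lambda)$, and their conjugates are bounded by some $H_2=(dH)^{O(d)}$. As before, $a$ is a root of the nonzero $J_s$ with largest index. The leading coefficient of this polynomial has norm at least $1$ in absolute value, hence modulus at least $H_2^{1-d}$. Therefore $|a|\le1+H_2^d$.
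\end{proof}

We work in two differential fields, both with field of constants $\C$. The first is the field $\mathcal K_1$ of germs of meromorphic functions at $1$. The second, $\mathcal K_\infty$, is the fraction field of the ring of finite sums of terms at $\infty$ (see \cite[Section 3.2]{PS03}). This ring is graded by $(\lambda,\,a\bmod\Z)$, and its graded pieces are stable under $\C(z)[\partial]$. Thus the graded components of a solution of an equation over $\C(z)$ are solutions too.

\begin{theorem}[{\cite[Theorems 4.2 and 4.3]{And00}}]\label{thm:andre}
Every $E$-function is annihilated by a nonzero operator in $\overline\Q[z][\partial]$ which has no singularity in $\C\setminus\{0\}$, has at worst a regular singularity at $0$, and has a basis of formal solutions consisting of finite sums of terms at $\infty$.
\end{theorem}

The next fact is used only in Section \ref{sec:alg}. For an embedding $\iota$ of a number field into $\C$, $h^\iota$ denotes the series obtained by applying $\iota$ to the coefficients of $h$.

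\begin{proposition}[\cite{Beu06}, \cite{FR24}]\label{prop:conj}
If $h$ is an $E$-function with coefficients in a number field and $h(1)=0$, then $h^\iota(1)=0$ for every embedding $\iota$.
\end{proposition}

We also recall Siegel's lemma: a system of $K$ homogeneous linear equations in $U>K$ unknowns, with integer coefficients bounded by $A\ge1$, has a nonzero integer solution $x$ with $|x|\le(UA)^{K/(U-K)}$.

\subsection{Algorithms and complexity}\label{sec:model}

Complexity refers to Turing machines. An $E$-function is encoded by the array $(p_{ij})$, the bound $H$, and the values $a_k$ at the nonnegative integer roots $k$ of $I_0$. By (\ref{rec}), these data determine $f$. We assume that they do describe an $E$-function of type $(d,H)$. A number field $\K=\Q(\alpha)\subset\C$ is encoded by the array of coefficients of the minimal polynomial of $\alpha$ and an isolating approximation, and its elements by their coordinates in the basis $(\alpha^l)$. In particular, $d$, $\log H$ and $[\K:\Q]$ are at most the input size $\sigma$.

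Iterated sums and products of rational matrices, with fractions left unreduced, and comparisons of fractions can be computed by uniform Boolean circuits of polylogarithmic depth. Hence they can be computed in polylogarithmic space (\cite{Bor77}). So a sequence of $\sigma^{O(1)}$ such operations on data of length $2^{\sigma^{O(1)}}$ can be carried out in space $\sigma^{O(1)}$, by recomputing bits when they are needed.

PosSLP is the problem of deciding whether an integer given by a straight-line program is positive. By \cite{ABKM09}, $\PP$ is contained in the counting hierarchy, and it is the class of Boolean problems that can be solved with polynomially many exact arithmetic operations and comparisons in $\Q$, counted at unit cost.

\section{A gap theorem for $E$-functions}\label{sec:gap}

In this section $f\ne0$ has type $(d,H)$, and we study $f(1)$. We take $\kappa$ from Lemma \ref{lem:exp} and set
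\[
\kappa_1:=(d+1)(3\kappa+d+2).
\]
Let $M\subset\mathcal K_1$ be the $\Q(z)$-vector space spanned by $1,f,f',f'',\dots$, and let $m\le d+1$ be its dimension.

\begin{notation}
For a subspace $M'\subset M$ stable under $\partial$ and $\mathcal K\in\{\mathcal K_1,\mathcal K_\infty\}$, $\Sol(M',\mathcal K)$ is the $\C$-vector space of $\Q(z)$-linear maps $M'\to\mathcal K$ that commute with $\partial$. We write $\Sol(M)=\Sol(M,\mathcal K_1)$. We denote by $M(N,J)$ the set of elements $P+\sum_{j=0}^JP_jf^{(j)}$ with $P,P_j\in\Q[z]$ of degree at most $N$.
\end{notation}

Let $L_0$ be an operator of minimal order annihilating $f$. It is a right factor of $L$ and of the operator in Theorem \ref{thm:andre}. Thus it has a full set of solutions in $\mathcal K_1$ and in $\mathcal K_\infty$. Now $M'$ is a subquotient of the direct sum of $\Q(z)$ and the differential module defined by $L_0$, and this direct sum becomes trivial over both fields. Consequently,
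\[
\dim_\C\Sol(M',\mathcal K)=\dim_{\Q(z)}M',
\]
and the restriction map $\Sol(M,\mathcal K)\to\Sol(M',\mathcal K)$ is onto.

For $\varphi\in\Sol(M,\mathcal K)$, the image of the function $1$ is a constant and $\varphi(f)$ is a solution of $L_0$. Theorem \ref{thm:andre} and Lemma \ref{lem:exp} give:
\begin{itemize}
\item[(S1)] If $\mathcal K=\mathcal K_1$, then $\varphi(f)$ is holomorphic at $1$ and continues holomorphically along every path in $\C\setminus\{0\}$. If it is nonzero, it vanishes at $1$ to order at most $\kappa$. Its $j$th derivative is $O(|z|^{-\kappa-j-1})$ as $z\to0$ in any sector of bounded opening, with a constant depending on the solution, on $j$ and on the sector.
\item[(S2)] If $\mathcal K=\mathcal K_\infty$, then $\varphi(f)$ is a finite sum of terms whose exponents have real part at most $\kappa$.
\end{itemize}

The following lemma is the form of the Fuchs relation that we need.

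\begin{lemma}\label{lem:det}
Let $w_1,\dots,w_\ell\in M(N,\kappa+d)$ be a basis of a nonzero subspace $M'$ stable under $\partial$. Let $\varphi_1,\dots,\varphi_\ell\in\Sol(M)$ restrict to a basis of $\Sol(M',\mathcal K_1)$. Then
\[
\Delta:=\det(\varphi_k(w_i))=z^se^{\Lambda z}Q(z),
\]
where $s,\Lambda\in\C$, $Q\in\C[z]$, $Q(0)\ne0$, and
\[
{\rm Re}\,s\ge-\ell(2\kappa+d+1),\qquad{\rm Re}\,s+\deg Q\le\ell(N+\kappa).
\]
\end{lemma}

\begin{proof}
The vector $w=(w_i)$ satisfies $w'=Aw$ for a matrix $A$ over $\Q(z)$, and $(\varphi_k(w_i))$ is a fundamental matrix of this system. So $\Delta\ne0$ and $\Delta'=\psi\Delta$, where $\psi={\rm tr}\,A\in\Q(z)$.

By (S1), $\Delta$ continues holomorphically along every path avoiding $0$. Hence the nonzero poles of $\psi$ are simple, with positive integer residues. Also by (S1), $\Delta=O(|z|^{-\ell(2\kappa+d+1)})$ as $z\to0$ in every sector of bounded opening, so $\psi$ has at most a simple pole at $0$.

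Now form the same determinant with solutions in $\mathcal K_\infty$. It is a nonzero solution of $y'=\psi y$. By (S2), it is a finite sum of terms whose exponents have real part at most $\ell(N+\kappa)$. Take a nonzero graded component and, in it, the coefficient of the highest power of $\log z$. Up to a constant, this gives a solution $e^{\Lambda z}z^b(1+O(1/z))$ with ${\rm Re}\,b\le\ell(N+\kappa)$. Thus $\psi=\Lambda+b/z+O(z^{-2})$ at infinity.

It follows that $\psi=\Lambda+s/z+Q'/Q$ for a polynomial $Q$ with $Q(0)\ne0$ and $s+\deg Q=b$. This gives the form of $\Delta$ and the second inequality. The first one follows from the growth of $\Delta$ at $0$.
\end{proof}

For $w\in M(N,J)$, let $\varepsilon(w)$ be the linear form on $\Sol(M)$ that sends $\varphi$ to the value of $\varphi(w)$ at $z=1$. It is well defined by (S1). The inclusion $M\subset\mathcal K_1$ belongs to $\Sol(M)$, and $\varepsilon(w)$ takes the value $w(1)$ on it.

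\begin{lemma}\label{lem:mult}
Let $R\in M(N,\kappa)$ be nonzero. Then $\ord_0R\le mN+\kappa_1$. If $\ord_0R>(m-1)N+\kappa_1$, then the forms $\varepsilon(R^{(k)})$ with
\[
0\le k\le mN+\kappa_1-\ord_0R+d
\]
span the dual space of $\Sol(M)$.
\end{lemma}

\begin{proof}
Let $M'$ be the space spanned by the derivatives of $R$, and let $\ell$ be its dimension. Apply Lemma \ref{lem:det} to the basis $R,R',\dots,R^{(\ell-1)}$, with the inclusion as $\varphi_1$. As $z\to0$, the entries coming from $\varphi_1$ are $O(|z|^{\ord_0R-d})$ and the others are $O(|z|^{-2\kappa-d-1})$. So ${\rm Re}\,s\ge\ord_0R-d-d(2\kappa+d+1)$, and therefore
\begin{equation}\label{fuchs}
\ord_0R+\deg Q\le\ell N+\kappa_1.
\end{equation}
This proves the first assertion. Under the additional hypothesis it forces $\ell=m$, that is, $M'=M$.

Suppose then that the forms $\varepsilon(R^{(k)})$, $k\le\deg Q+m-1$, all vanish at some nonzero $\varphi\in\Sol(M)$. Complete $\varphi$ to a basis of $\Sol(M)$, which changes $\Delta$ by a nonzero constant factor. All the entries coming from $\varphi$ vanish at $1$ to order greater than $\deg Q$. So does $\Delta$, which is impossible. The second assertion now follows from (\ref{fuchs}).
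\end{proof}

By (S1), the forms $\varepsilon(1),\varepsilon(f),\dots,\varepsilon(f^{(\kappa)})$ have no common nonzero zero, so they span the dual of $\Sol(M)$. Note that $\varepsilon(1)\ne0$.

\begin{notation}\label{not:basis}
Choose $y_1,\dots,y_m$ among $1,f,\dots,f^{(\kappa)}$ such that the forms $\varepsilon(y_i)$ are a basis of the dual of $\Sol(M)$. We take $y_1=1$, and we take $y_2=f$ if $\varepsilon(f)$ is not a multiple of $\varepsilon(1)$. Let $\theta=(y_1(1),\dots,y_m(1))$. For $j\ge0$, let $c_j\in\C^m$ be the coordinate vector of $\varepsilon(f^{(j)})$ in this basis.
\end{notation}

For a basis $(\varphi_k)$ of $\Sol(M)$, the determinant $\det(\varphi_k(y_i))$ does not vanish at $1$. Hence $y_1,\dots,y_m$ is a basis of $M$ over $\Q(z)$. Evaluating at the inclusion, we also get $f^{(j)}(1)=\langle c_j,\theta\rangle$.

In the next estimate it is essential that the large factor $2^{B_0}$ is not raised to the power $J$.

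\begin{lemma}\label{lem:height}
There is $B_0=(dH)^{O(d^2)}$ with the following property. For every $J\ge\kappa$ there is a positive integer $\delta_J$ such that, for $0\le j\le J$,
\[
\delta_Jc_j\in\Z^m\qquad\hbox{and}\qquad\max\{\delta_J,|\delta_Jc_j|\}\le2^{B_0}(2dH_1J^{d+1})^J.
\]
\end{lemma}

\begin{proof}
First let $j\le\kappa$, and write $f^{(j)}=\sum_ir_iy_i$ with $r_i\in\Q(z)$. Let $\Delta=\det(\varphi_k(y_i))$. Replacing $y_i$ by $f^{(j)}$ turns $\Delta$ into $r_i\Delta$. Since both determinants are holomorphic at $1$ and $\Delta(1)\ne0$, the function $r_i$ is regular at $1$, and
\[
c_j=(r_1(1),\dots,r_m(1)).
\]
If $r_i\ne0$, Lemma \ref{lem:det} with $N=0$ applies to both determinants. As their quotient is rational, we obtain $r_i=z^{n_i}Q_i/Q$, where $|n_i|$, $\deg Q_i$ and $\deg Q$ are at most $\kappa_1$, and $Q$ does not depend on $i$. Multiplying by $z^{\kappa_1}Q$, we find a nontrivial relation
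\begin{equation}\label{relation}
P_0f^{(j)}-\sum_{i=1}^mP_iy_i=0,\qquad P_i\in\C[z],\quad\deg P_i\le3\kappa_1.
\end{equation}

Consider the linear system in the coefficients of $P_0,\dots,P_m$ which says that the left side of (\ref{relation}) vanishes at $0$ to order $K_0=3m\kappa_1+\kappa_1+1$. By (b), it can be written with integer coefficients bounded by $K_0^{K_0}H^{2(K_0+\kappa+1)}$. It has a nonzero complex solution. By Cramer's rule, it has a nonzero integer solution of bit size $(dH)^{O(d^2)}$. By Lemma \ref{lem:mult}, this solution satisfies (\ref{relation}) exactly. Since the $y_i$ are independent, $P_0\ne0$ and $r_i=P_i/P_0$. If $\nu$ is the order of $P_0$ at $1$, then $r_i(1)=P_i^{(\nu)}(1)/P_0^{(\nu)}(1)$.

Put $\gamma_j=c_j/j!$. Multiplying the denominators obtained for $j=0,\dots,\kappa$, we get a positive integer $\delta_\kappa$ such that the vectors $\delta_\kappa\gamma_j$, $j\le\kappa$, are integral. These vectors and $\delta_\kappa$ are bounded by $2^{B_0}$, with $B_0=(dH)^{O(d^2)}$.

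For larger $j$ we use $L$. Every $\varphi(f)$ is a solution of $L$ holomorphic at $1$. Hence the vectors $\gamma_j$ satisfy the recurrence (\ref{rec}) with $\zeta=1$, and $I_1(j)\ne0$ for $j>\kappa$. Set $\delta_j=\delta_{j-1}|I_1(j)|$ for $\kappa<j\le J$. The coefficients of the recurrence that occur are integers bounded by $H_1J^d$. By induction on $j$, the vectors $\delta_j\gamma_0,\dots,\delta_j\gamma_j$ are integral, and they and $\delta_j$ are bounded by $2^{B_0}(2dH_1J^d)^{j-\kappa}$. The lemma follows because $j!\le J^J$.
\end{proof}

We now construct a full set of small linear forms in $\theta$.

\begin{proposition}\label{prop:forms}
Assume $m\ge2$. There is an integer $n_0=(dH)^{O(d^5)}$ such that, for every $n\ge n_0$ and $N=64dmn$, the space $\Q^m$ is spanned by vectors $v\in\Z^m$ satisfying
\[
|v|\le N^{(1+\frac1{4m})N}\qquad\hbox{and}\qquad|\langle v,\theta\rangle|\le N^{(1-m+\frac1{4m})N}.
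\]
\end{proposition}

\begin{proof}
Take $n_0=(dH)^{Cd^5}$ for a large absolute constant $C$. In particular, $n$ exceeds $\kappa_1+\kappa+d$, $B_0$ and $2dH_1$. Let $K=mN-n$.

Write $y_i=\sum_kb_{i,k}z^k/k!$. For integers $x_{i,l}$ to be chosen, let
\[
P_i=\sum_{l=0}^N\frac{N!}{l!}x_{i,l}z^l,\qquad R=\sum_{i=1}^mP_iy_i=N!\sum_{j\ge0}u_j\frac{z^j}{j!},\qquad u_j=\sum_{i,l}\binom jlx_{i,l}b_{i,j-l}.
\]
After multiplication by $D_{K+\kappa}$, the equations $u_0=\dots=u_{K-1}=0$ have integer coefficients bounded by $2^KH^{2(K+\kappa+1)}\le H^{5K}$. There are $U=m(N+1)$ unknowns, and $K/(U-K)\le64dm^2$. Siegel's lemma gives a nonzero solution $x$ with
\[
\log|x|=O(d^4N\log H).
\]

Since the $y_i$ are independent, $R\ne0$. Moreover, $\ord_0R\ge K>(m-1)N+\kappa_1$. By Lemma \ref{lem:mult}, the forms $\varepsilon(R^{(k)})$ with $0\le k\le2n$ span the dual of $\Sol(M)$.

By the Leibniz rule, these derivatives of $R$ involve $f^{(j)}$ only for $j\le J:=3n$. For this $J$, the bound in Lemma \ref{lem:height} is at most $N^{(3d+7)n}$. Let $v_k$ be $\delta_J$ times the coordinate vector of $\varepsilon(R^{(k)})$. The vectors $v_0,\dots,v_{2n}$ belong to $\Z^m$ and span $\Q^m$. For $l\le2n$ we have $|P_i^{(l)}(1)|\le(N+1)N!\,|x|N^{2n}$, and so
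\[
|v_k|\le m\,2^{2n}(N+1)N!\,|x|\,N^{(3d+9)n}.
\]

Next, $\langle v_k,\theta\rangle=\delta_JR^{(k)}(1)$. As $|u_j|\le m|x|H^{\kappa+1}(2H)^j$,
\[
|R^{(k)}(1)|\le N!\sum_{j\ge K}\frac{|u_j|}{(j-k)!}\le m|x|H^{\kappa+1}(2H)^Ke^{2H}\frac{N!}{(K-k)!}.
\]
Here $K-k\ge mN-3n\ge N$, so $(K-k)!\ge N^{mN-3n}e^{-mN}$. Using $3d+10\le8d$, we obtain
\begin{align*}
\log|v_k|&\le N\log N+8dn\log N+O(d^4N\log H),\\
\log|\langle v_k,\theta\rangle|&\le(1-m)N\log N+8dn\log N+O(d^4N\log H).
\end{align*}
We have $8dn=N/(8m)$. If $C$ is large enough, the last summand in each line is at most $N\log N/(8m)$. This gives both bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The cases $f=0$ and $\xi=0$ are clear. Suppose first that $\xi=1$. We prove the statement with some $B_1=(dH)^{O(d^5)}$ in place of $B$.

If $\varepsilon(f)$ is a multiple of $\varepsilon(1)$, then $c_0=(f(1),0,\dots,0)$. By Lemma \ref{lem:height} with $J=\kappa$, the number $f(1)$ is rational with denominator at most $2^{B_1}$. Its distance to any other fraction $p/q$ is at least $2^{-B_1}/q$.

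Otherwise, $m\ge2$ and $\theta=(1,f(1),\dots)$. Given $p$ and $q\ge1$, let $n\ge n_0$ be the least integer such that $N=64dmn$ satisfies $q\le N^{N/2}$. Call $V$ and $S$ the two bounds in Proposition \ref{prop:forms}. Complete $(-p,q,0,\dots,0)$ to a nonsingular integer matrix by means of $m-1$ rows given by that proposition. Add $\theta_i$ times the $i$th column to the first one, for each $i\ge2$, and expand along the first column. This yields
\[
1\le m!\,\big(V^{m-1}|qf(1)-p|+qV^{m-2}S\big).
\]
We have $V^{m-2}S\le N^{-3N/4}$ and $2\,m!\le N^{N/4}$, so $m!\,qV^{m-2}S\le1/2$. Hence
\[
|qf(1)-p|\ge(2\,m!\,V^{m-1})^{-1}\ge N^{-mN}.
\]
If $n=n_0$, then $N^{mN}\le2^{B_1}$. If $n>n_0$, let $N'=64dm(n-1)$. By minimality, $N^N\le(N')^{2N'}<q^4$. In both cases $|f(1)-p/q|\ge2^{-B_1}q^{-4m-1}$, and $4m+1\le4d+5$. In particular, $f(1)$ is irrational.

Finally, let $\xi=u/v\ne0$. The function $f(\xi z)$ is annihilated by $(uv)^d\sum p_{ij}\xi^{i-j}z^i\partial^j$ and has type $(d,H^{2d+1})$. Applying the previous case to it gives $B=(dH)^{O(d^6)}$.
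\end{proof}

\section{Algorithmic approach}\label{sec:alg}

By Theorem \ref{thm:gap}, an exact comparison can be replaced by a numerical one. The objects of Section \ref{sec:gap} serve only to prove the bound, and none of them has to be computed.

\medskip
\noindent\hrulefill

\noindent\textbf{Algorithm \texttt{ValueSign}}

\medskip
\noindent INPUT: An $E$-function $f$ of type $(d,H)$, a rational $\xi$ with numerator and denominator bounded by $H$, and a rational $r=p/q$ with $q\ge1$.

\smallskip
\noindent OUTPUT: The sign of $f(\xi)-r$.

\begin{enumerate}
\item Let $B=(dH)^{cd^6}$, $\tau=B+(4d+5)\lceil\log_2q\rceil$ and $K=\tau+6H^2$.
\item Compute $S=\sum_{k=0}^Ka_k\xi^k/k!$.
\item If $|S-r|<2^{-\tau-1}$, return $0$. Otherwise, return the sign of $S-r$.
\end{enumerate}
\noindent\hrulefill

\medskip
\emph{Proof of correctness and complexity analysis:}

\begin{description}
\item[Step 1.] The integers $\tau$ and $K$ have $\sigma^{O(1)}$ bits. By Theorem \ref{thm:gap}, either $f(\xi)=r$ or $|f(\xi)-r|\ge2^{-\tau}$.

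\item[Step 2.] For $k\ge6H^2$ we have $|a_k\xi^k|/k!\le H(eH^2/k)^k\le2^{-k}H$. Therefore
\begin{equation}\label{tail}
|f(\xi)-S|\le2^{-K}H\le2^{-\tau-2}.
\end{equation}
The vector $(a_k,\dots,a_{k-2d+1},1)$ is obtained from the preceding one by a rational matrix with entries of $\sigma^{O(1)}$ bits. This matrix comes from (\ref{rec}) with $\zeta=0$ if $I_0(k)\ne0$, and from the initial conditions otherwise. So each $a_k$ is an entry of a product of $2^{\sigma^{O(1)}}$ matrices, and $S$ requires a bounded number of further iterated products and sums. By Section \ref{sec:model}, its bits can be produced in space $\sigma^{O(1)}$.

\item[Step 3.] If $f(\xi)=r$, then $|S-r|\le2^{-\tau-2}$. If not, then $|S-r|\ge3\cdot2^{-\tau-2}$, and $S-r$ has the sign of $f(\xi)-r$. The comparisons take space $\sigma^{O(1)}$.
\end{description}

To treat algebraic points, we need to bound the type of a form in the solutions of a differential system.

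\begin{lemma}\label{lem:closure}
Let $Y$ be a vector of $n$ series in $\Q[[z]]$ satisfying (b) and $gY'=AY$. Assume that $g\ne0$ and the entries of $A$ are integer polynomials of degree at most $d$ with coefficients bounded by $H$. Let $F$ be an integer form of degree $e\ge1$ with coefficients bounded by $H$. Then $F(Y)$ is an $E$-function of some type $(d',H')$, where $d'$ and $\log H'$ are at most $(e\,n^ed\log_2H)^{O(1)}$.
\end{lemma}

\begin{proof}
The coefficient of $z^k/k!$ in a product of $e$ components of $Y$ is bounded by $e^kH^{k+e}$. Up to order $k$, all these coefficients have a common denominator at most $H^{ne(k+1)}$. This gives (b).

The vector $Z$ of the $\nu\le n^e$ monomials of degree $e$ in $Y$ satisfies $gZ'=A_eZ$, where each entry of $A_e$ is a sum of at most $e$ entries of $A$. So $g^kF(Y)^{(k)}=\langle q_k,Z\rangle$, where $q_0$ is the coefficient vector of $F$ and
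\[
q_{k+1}=gq_k'-kg'q_k+A_e^{T}q_k.
\]
The vectors $q_0,\dots,q_\nu\in\Z[z]^\nu$ are linearly dependent, and their degrees and bit sizes are polynomial in $e\nu d\log_2H$. Cramer's rule gives an operator as in (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may enlarge $H$ so that it bounds the numerator and denominator of $\xi$. Then i) is given by Algorithm \texttt{ValueSign}.

For ii), run Step 2 with $\tau=(4d+6)B$ and $K=\tau+6H^2$. Look for a fraction $p/q$ with $q\le2^B$ and $|S-p/q|\le2^{-\tau-2}$. Such a fraction is a convergent of the continued fraction of $S$, so the search takes time $2^{\sigma^{O(1)}}$. If $f(\xi)$ is rational, it is such a fraction, by Theorem \ref{thm:gap} and (\ref{tail}). Conversely, such a fraction satisfies $|f(\xi)-p/q|<2^{-B}q^{-4d-5}$, so it equals $f(\xi)$. This decides whether $f(\xi)$ is rational. If $f(\xi)=\beta$ is algebraic, Proposition \ref{prop:conj} applied to $f(\xi z)-\beta$ shows that $\beta$ equals all its conjugates. Hence $f(\xi)$ is either rational or transcendental.

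For iii), let $\K=\Q(\alpha)$ have degree $D$. We may assume that every $\xi_i$ is nonzero, replacing $f_i$ by a constant function and $\xi_i$ by $1$ otherwise. Put
\[
h(z)=\sum_i\beta_if_i(\xi_iz),\qquad g_j=\sum_\iota\iota(\alpha)^jh^\iota\in\Q[[z]]\quad(0\le j<D),
\]
where $\iota$ runs over the embeddings of $\K$. By Proposition \ref{prop:conj} and the invertibility of the Vandermonde matrix, $h(1)=0$ if and only if $g_j(1)=0$ for all $j$.

Let $Y$ list the coordinates, in the basis $(\alpha^l)$, of the series $f_i^{(k)}(\xi_iz)$, for $k$ less than the order of the operator $L_i$ given for $f_i$. The equations $L_if_i=0$ yield a system $gY'=AY$ over $\Z[z]$. Up to an integer factor, $g$ is the product of the norms of the leading coefficients of the $L_i$ evaluated at $\xi_iz$. The dimension, degrees and bit sizes of this system are $\sigma^{O(1)}$, and $Y$ satisfies (b) with a constant $2^{\sigma^{O(1)}}$.

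After multiplying the $\beta_i$ by a common integer of $\sigma^{O(1)}$ bits, each $g_j$ is an integer linear form in $Y$. By Lemma \ref{lem:closure}, it has a type $(d',H')$ with $d',\log H'=\sigma^{O(1)}$. We apply \texttt{ValueSign} to $g_j$ with $\xi=1$ and $r=0$. In Step 2, the coefficients of $g_j$ are computed from those of the $f_i$ and the traces of $\alpha^j\beta_i\xi_i^k$, which are again given by iterated matrix products.
\end{proof}

\begin{corollary}
For real number fields of bounded degree, the sign of $\sum_i\beta_if_i(\xi_i)$ can be computed in space $\sigma^{O(1)}$.
\end{corollary}

\begin{proof}
Keep the previous notation. By Theorem \ref{thm:main}, we may assume $h(1)\ne0$. Then every $h^\iota(1)$ is nonzero, by Proposition \ref{prop:conj}. The product $\prod_\iota h^\iota$ is a rational form of degree $D$ in $Y$, of bit size $\sigma^{O(1)}$. By Lemma \ref{lem:closure} and Theorem \ref{thm:gap}, its value at $1$ has modulus at least $\exp(-2^{\sigma^{O(1)}})$. Each factor has modulus at most $\exp(2^{\sigma^{O(1)}})$, so $|h(1)|\ge\exp(-2^{\sigma^{O(1)}})$. It remains to approximate $h(1)$ to this accuracy. We do so by truncating the series and approximating $\alpha$ with $\sigma^{O(1)}$ Newton steps.
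\end{proof}

\section{Matrix exponentials}\label{sec:exp}

When $L$ has constant coefficients, exponentially many digits can be obtained with polynomially many arithmetic operations. This improves the complexity bound.

\subsection{Sign determination}

We use the algorithms of \cite{Bre76} (see also \cite[Chapter 7]{BB87}), based on the arithmetic-geometric mean, with square roots computed by Newton's method. For real $|x|\le1$, they give $e^x$, $\cos x$ and $\sin x$ with error at most $2^{-\tau}$ in $(\log\tau)^{O(1)}$ arithmetic operations and comparisons.

\begin{theorem}\label{thm:matrix}
Given $A\in\Q^{n\times n}$, $u,v\in\Q^n$ and $r\in\Q$, the sign of $u^Te^Av-r$ can be computed in $\PP$.
\end{theorem}

\begin{proof}
The function $f(z)=u^Te^{zA}v$ has coefficients $a_k=u^TA^kv$. It is annihilated by $\chi_A(\partial)$, where $\chi_A$ is the characteristic polynomial of $A$. So it has type $(\max\{n,2\},H)$ with $\log H=\sigma^{O(1)}$. As in Algorithm \texttt{ValueSign}, it suffices to approximate $f(1)$ with error $2^{-\tau-2}$ for some explicit $\tau=2^{\sigma^{O(1)}}$. We show that this takes $\sigma^{O(1)}$ operations in $\Q$.

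By Cauchy's formula,
\[
f(1)=\sum_{\chi_A(\alpha)=0}{\rm Res}_{x=\alpha}\big(e^x\,u^T(xI-A)^{-1}v\big)=\sum_{\chi_A(\alpha)=0}\beta_\alpha e^\alpha,\qquad\beta_\alpha\in\Q(\alpha).
\]
In polynomial time we factor $\chi_A$ over $\Q$ and express each $\beta_\alpha$ as a polynomial in $\alpha$. Also in polynomial time, we find an approximation of each $\alpha$ from which Newton's method for its minimal polynomial converges quadratically. Then, for any $\tau'=2^{\sigma^{O(1)}}$, we obtain $\alpha$ with error $2^{-\tau'}$ in $\sigma^{O(1)}$ operations.

Choose $s=\sigma^{O(1)}$ with $|\alpha|\le2^{s-1}$. Approximate $e^{\alpha/2^s}$ from its real and imaginary arguments by the algorithms above, and square the result $s$ times. The squarings and the evaluation of $\sum\beta_\alpha e^\alpha$ multiply the error by at most $\exp(2^{\sigma^{O(1)}})$, a factor independent of $\tau'$. Hence some $\tau'=2^{\sigma^{O(1)}}$ gives the required accuracy.
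\end{proof}

\subsection{Model checking for Markov chains}

We consider the logic CSL of \cite{BHHK03} on finite continuous-time Markov chains. Its formulas are built from atomic propositions by Boolean connectives and by comparisons of probabilities with thresholds. The probabilities are steady-state probabilities, or probabilities of the path formulas ``next'' and ``until'' restricted to a time interval $[a,b]$, where $b$ may be infinite. Rates, finite time bounds and thresholds are rational numbers written in binary.

\begin{corollary}
Exact CSL model checking for finite continuous-time Markov chains is in $\PP$, and hence in the counting hierarchy. In particular, this holds for the comparison of a time-bounded reachability probability with a rational number.
\end{corollary}

\begin{proof}
We compute the set of states satisfying each subformula, starting from the innermost ones. This requires at most one comparison for each state and subformula. The probabilities to be compared have the following forms (\cite{BHHK03}).

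Steady-state probabilities are rational and computable in polynomial time. The probability of a ``next'' formula is a rational multiple of $e^{-\lambda a}-e^{-\lambda b}$, where $\lambda$ is the exit rate of the state; the second exponential is omitted if $b=\infty$.

The probability of an ``until'' formula with $b<\infty$ is a sum of products of an entry of $e^{aQ_1}$ and an entry of $e^{(b-a)Q_2}$. Here $Q_1$ and $Q_2$ are obtained from the generator of the chain by making certain states absorbing. These products are entries of the exponential of
\[
aQ_1\otimes I+I\otimes(b-a)Q_2.
\]
If $b=\infty$, the second factors are replaced by rational reachability probabilities, computable in polynomial time.

In every case, the probability equals $u^Te^Av$ for data computable in polynomial time, and Theorem \ref{thm:matrix} applies.
\end{proof}

\end{document}
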